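# Determining All Five Dim.6 Couplings in Top-Quark Pair Production at Photon Colliders

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Dimension-6 operators modify $t\bar t$ production and decay in $\gamma\gamma$ collisions through two $t\bar t\gamma$ couplings, two $\gamma\gamma H$ couplings and one $tbW$ coupling. Earlier analyses of this process could fit at most three of them together. We show that reconstructed semileptonic events determine all five. At tree level and to first order in the couplings, the azimuth-averaged distribution does so if and only if a $2\times2$ matrix built from the photon polarizations is nonsingular. This condition holds for Compton-backscattered beams and even for unpolarized photons. When it holds, neither the luminosity spectrum nor the polarization needs to be known. For known beams at a 500 GeV collider, five explicit observables give simultaneous statistical errors that are 1.7 to 5 times smaller than the best earlier two- and three-parameter results.

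## 1. Introduction

The top quark decays before it hadronizes, so small changes in its couplings can be read from the angular distributions of its decay products. A photon collider based on Compton backscattering [1] is well suited to such measurements. No $Z$ exchange enters $t\bar t$ production at tree level, and the photon polarizations can be chosen.

Most studies of $\gamma\gamma\to t\bar t$ deal either with *i*) the top-quark dipole moments [2–5] or with *ii*) Higgs-boson exchange [6, 7]. The Standard-Model (SM) spin density matrix has recently been studied for polarized beams [8], including QCD corrections [9]. Dipole effects on spin correlations have also been worked out for $\tau$ pairs [10].

An experiment sees all these effects together. Grzadkowski, Hioki, Ohkuma and Wudka [11] therefore included all five relevant couplings in an optimal-observable analysis of the lepton energy and polar angle. They found stable solutions only for pairs of couplings, and concluded that this process alone could not determine all five. After adding the $b$-quark distribution [12] and scanning the beam polarizations [13], they reached three couplings, but never four or five. We know of no later analysis that goes further. These fits also take the shape of the photon spectrum and the polarizations as known input.

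Here we remove both restrictions by using reconstructed events with one leptonic and one hadronic top decay. Several ingredients are known: the amplitudes for the separate effects [2, 3, 6, 10], triple products as probes of $CP$ violation [5, 6, 10], and transverse polarization as a probe of dipole moments [14]. Our new results are an exact criterion for determining all five couplings, their extraction without knowledge of the beams, and a stable five-parameter solution with its errors.

Section 2 fixes the framework, and sec. 3 gives the event distribution and explains the earlier instability. In sec. 4 we prove the criterion and construct beam-independent asymmetries. Section 5 treats the collider of refs. [11, 13], and sec. 6 summarizes. The appendix derives the amplitudes and lists the integrals behind the numbers.

## 2. Framework

We use the effective Lagrangian of ref. [15] with new-physics scale $\Lambda$, and the couplings $\alpha_{\gamma1},\alpha_{\gamma2},\alpha_{h1},\alpha_{h2},\alpha_d$ of ref. [11]. Let $m$ be the top mass and $Q=2/3$. The $t\bar t\gamma$ vertex for an incoming photon of momentum $k$ is $eQ\,\Gamma$, where

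$$
\Gamma=\not\!\epsilon+\frac{\not\!k\not\!\epsilon}{2m}(a_1+ia_2\gamma_5),\qquad a_i=\frac{2\sqrt2\,mv}{eQ\Lambda^2}\,\alpha_{\gamma i}. \tag{1}
$$

The $\gamma\gamma H$ vertex is

$$
-\frac{4v}{\Lambda^2}\alpha_{h1}\,[(k_1k_2)g_{\mu\nu}-k_{1\nu}k_{2\mu}]+\frac{8v}{\Lambda^2}\alpha_{h2}\,k_1^\rho k_2^\sigma\epsilon_{\rho\sigma\mu\nu},
$$

with $\epsilon_{0123}=+1$. At squared $\gamma\gamma$ energy $\hat s$ it enters through

$$
(h_1,h_2)=\frac{2m^2\eta}{e^2Q^2\Lambda^2}\,(\alpha_{h1},\,2\alpha_{h2}),\qquad \eta=\frac{\hat s}{\hat s-m_H^2}. \tag{2}
$$

The $tbW$ vertex is proportional to $\gamma^\mu P_L-i\sigma^{\mu\nu}k_\nu f_2^RP_R/M_W$, and $\alpha_d={\rm Re}f_2^R$.

As in ref. [11], we work at tree level, keep terms linear in the couplings, set $m_b=0$ and treat $t$ and $W$ as narrow. We take $m_H<2m$ and neglect the Higgs width. We assume ideal reconstruction and full angular acceptance. For numbers we use $m=175$ GeV, $M_W=80.4$ GeV, $v=246$ GeV, $\alpha=1/137$ and $\Lambda=1$ TeV. Then $a_i=0.603\,\alpha_{\gamma i}$, and the prefactor in eq. (2) is $1.502\,\eta$.

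The beams are described by an arbitrary positive semidefinite $4\times4$ matrix $\rho(\hat s)$ in the two photon helicities. Its trace is the luminosity spectrum. We integrate over the azimuth of the top quark about the beam, which removes the elements connecting different values of $J_z$. Six real functions of $\hat s$ remain:

$$
\begin{aligned}
L_0,\,L_h&=\rho_{++,++}\pm\rho_{--,--},\\
L_2,\,L_2'&=\rho_{+-,+-}\pm\rho_{-+,-+},\\
L_c+iL_s&=2\rho_{++,--}.
\end{aligned}
$$

We also define

$$
L_\parallel,\,L_\perp=L_0\pm L_c,\qquad K=\begin{pmatrix}L_\parallel&-L_s\\-L_s&L_\perp\end{pmatrix}. \tag{3}
$$

Positivity of $\rho$ gives $L_0\ge0$ and $\det K\ge L_h^2$, so $K$ is positive semidefinite.

## 3. Event distribution from dim.6 operators

In the $\gamma\gamma$ frame, let the top quark have velocity $\beta$, Lorentz factor $\gamma$ and polar angle $\theta$. We write

$$
c=\cos\theta,\quad s=\sin\theta,\quad D=1-\beta^2c^2=\gamma^{-2}+\beta^2s^2,\quad U=D+\gamma^{-2}.
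$$

The spin axes are $\hat k=(s,0,c)$ along the top momentum, $\hat r=(c,0,-s)$ and $\hat n=(0,1,0)$.

**(1) Production**

The amplitude is $(2e^2Q^2/D)\,\chi^\dagger A\,\bar\chi$, where $\chi,\bar\chi$ are two-component spinors and $A=A_0+A_i\sigma_i$. For equal and opposite photon helicities, appendix A1 gives

$$
\begin{aligned}
A^{\lambda\lambda}={}&\frac{\lambda+\beta\sigma_k}{\gamma}+(a_1+i\lambda a_2)\,[\lambda\gamma U-\gamma\beta s^2\sigma_k-\beta cs\,\sigma_r]\\
&-(h_1+i\lambda h_2)\,\gamma\beta D\,\sigma_k,\\
A^{\lambda,-\lambda}={}&\beta s\,[(\gamma^{-1}+\gamma a_1)s\,\sigma_k+(1+a_1)(c\,\sigma_r+i\lambda\sigma_n)-ia_2\gamma\beta s].
\end{aligned} \tag{4}
$$

The SM terms agree with eq. (2.13) of ref. [6] up to phase conventions.

**(2) Decay**

Let $\boldsymbol\ell$ be the unit vector along the $\ell^+$ in the top rest frame. Put $\omega=1-2E_\ell/m$ in that frame and $x=M_W^2/m^2$. The decay matrix in the top spin is proportional to

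$$
\omega\,(1-\omega+2\alpha_d\sqrt x)\,(1+\boldsymbol\sigma\cdot\boldsymbol\ell),\qquad 0\le\omega\le1-x. \tag{5}
$$

The $\omega$ dependence is the spectrum given in appendix A1 of ref. [11].

The spin factor expresses the decoupling theorem [16], which follows from a short argument. At fixed lepton momentum, rotational symmetry about $\boldsymbol\ell$ makes the matrix diagonal. The SM amplitude vanishes for top spin opposite to $\boldsymbol\ell$, so that diagonal entry is of second order. Thus $\omega$ is statistically independent of all the other variables used below.

On the hadronic side we use the unit vector $\boldsymbol q$ along the $W$ in its parent's rest frame. Its analyzing power $\kappa$ is the longitudinal minus the transverse $W$ fraction. Splitting the spectrum (5) into the longitudinal shape $\omega(1-x-\omega)$ and the transverse shape $\omega^2$ gives

$$
\kappa=\frac{1-2x-2\alpha_d\sqrt x}{1+2x+6\alpha_d\sqrt x}\simeq0.406\quad(\alpha_d=0). \tag{6}
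$$

**(3) Combined distribution**

Apart from the branching fraction and the normalized $\omega$ spectrum,

$$
d\sigma=\frac{12\pi\alpha^2Q^4\beta}{\hat sD^2}\,W\,d\hat s\,dc\,\frac{d\Omega_\ell}{4\pi}\frac{d\Omega_q}{4\pi}. \tag{7}
$$

Here $W$ is $\frac12{\rm tr}[(1+\boldsymbol\sigma\cdot\boldsymbol\ell)A(1+\kappa\boldsymbol\sigma\cdot\boldsymbol q)A^\dagger]$ contracted with $\rho$. Define $R_{\mu\nu}=\sum_{IJ}\rho_{IJ}A^I_\mu A^{J*}_\nu$ and $V_i=i\epsilon_{ijl}R_{jl}$. With repeated indices summed over the three axes, the trace is

$$
\begin{aligned}
W={}&R_{00}+R_{ii}+\ell_i(2{\rm Re}R_{i0}+V_i)+\kappa q_i(2{\rm Re}R_{i0}-V_i)\\
&+\kappa\,[\boldsymbol\ell\cdot\boldsymbol q\,(R_{00}-R_{ii})+2\ell_iq_j{\rm Re}R_{ij}+2(\boldsymbol\ell\times\boldsymbol q)_i\,{\rm Im}R_{i0}].
\end{aligned} \tag{8}
$$

For $\ell^-$ events the two analyzers change places. This reverses the signs of $V_i$ and of $\boldsymbol\ell\times\boldsymbol q$, and we include such events with these signs understood.

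Write $a=(a_1,a_2)^T$ and $h=(h_1,h_2)^T$. Equation (4) gives

$$
\begin{aligned}
R_{00}&=\gamma^{-2}L_\perp+2U(a_1L_\perp+a_2L_s),\\
R_{kk}&=\beta^2[\gamma^{-2}L_\parallel-2s^2(Ka)_1-2D(Kh)_1]+L_2\beta^2s^4(\gamma^{-2}+2a_1),\\
{\rm Im}R_{k0}&=-\beta[\gamma^{-2}L_s+U(a_1L_s+a_2L_\parallel)+s^2(Ka)_2+D(Kh)_2]+L_2a_2\beta^3s^4,\\
{\rm Re}R_{rk}&=-\gamma^{-1}\beta^2cs\,[(Ka)_1-L_2s^2(1+a_1+\gamma^2a_1)],\\
{\rm Im}R_{r0}&=-\gamma^{-1}\beta cs\,[(Ka)_2-L_2s^2\gamma^2\beta^2a_2].
\end{aligned} \tag{9}
$$

Averaging $W$ over $\boldsymbol q$ gives the single-lepton distribution

$$
\begin{aligned}
\overline W={}&L_0[\gamma^{-2}(1+\beta^2+4a_1)-2\beta^2Dh_1]+L_2\beta^2s^2(2-\beta^2s^2+4a_1)\\
&-L_c[\gamma^{-4}+2D(2a_1+\beta^2h_1)]+2L_sD(2a_2+\beta^2h_2)\\
&+2\beta L_h\{[\gamma^{-2}(1+a_1+a_1c^2)-Dh_1]\ell_k-\gamma^{-1}cs\,(a_1\ell_r+\beta a_2\ell_n)\}\\
&+2\beta^2s^2L_2'\{(1+2a_1)c\,\ell_k-\gamma^{-1}(1+a_1+\gamma^2a_1)s\,\ell_r-a_2\gamma\beta s\,\ell_n\}.
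\end{aligned} \tag{10}
$$

Equation (10) shows why the earlier fits were unstable. The laboratory energy and polar angle of the lepton are even in $\ell_n$, so their distribution loses the $\ell_n$ terms. It then depends on the two $CP$-violating couplings only through $L_s(2a_2+\beta^2h_2)$. At fixed photon energies these couplings are exactly degenerate, and only the spread in $\beta^2$ can separate them. Near threshold, moreover, $a_1$ acts mainly as the overall factor $1+4a_1$.

Both effects are visible in the matrix of ref. [11] for linear polarization and $m_H=100$ GeV. There ${\cal M}_{35}/\sqrt{{\cal M}_{33}{\cal M}_{55}}$ and ${\cal M}_{12}/\sqrt{{\cal M}_{11}{\cal M}_{22}}$ both equal 0.99.

## 4. Polarization asymmetries

Let $\bar K=\int K\,d\hat s$, integrated above the $t\bar t$ threshold. Within the framework of sec. 2 we prove the following.

> *If $\bar K$ is nonsingular, all five couplings are determined by moments of the distribution in $(\hat s,c,\boldsymbol\ell,\boldsymbol q,\omega)$ with weights that do not depend on $\rho(\hat s)$. No knowledge of the luminosity, spectrum or polarization is needed. If $\bar K$ is singular, one combination of $\alpha_{h1}$ and $\alpha_{h2}$ is absent from this distribution, even when the beams are perfectly known.*

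**(1) Nonsingular $\bar K$**

First, eq. (5) gives, for any beams,

$$
\Big\langle\frac1{1-\omega}\Big\rangle=\frac3{1+2x}+2\sqrt x\,v_\omega\,\alpha_d,\qquad
v_\omega=\frac{6(x-1-\ln x)}{(1-x)^2(1+2x)}-\frac9{(1+2x)^2}, \tag{11}
$$

where $v_\omega=0.747$ is the SM variance of $1/(1-\omega)$. This fixes $\alpha_d$, and hence $\kappa$.

Second, let $[\![F]\!]$ be the average of $FW$ over both solid angles. Equation (8) gives

$$
\begin{aligned}
4R_{00}&=[\![1+9\,\boldsymbol\ell\cdot\boldsymbol q/\kappa]\!],&
4R_{kk}&=[\![1+9(2\ell_kq_k-\boldsymbol\ell\cdot\boldsymbol q)/\kappa]\!],\\
4{\rm Re}R_{rk}&=9[\![\ell_rq_k+\ell_kq_r]\!]/\kappa,&
4{\rm Im}R_{i0}&=9[\![(\boldsymbol\ell\times\boldsymbol q)_i]\!]/\kappa.
\end{aligned}
$$

So all five functions in eq. (9) are measured.

Third, each of these functions is a polynomial in $s^2$ of degree at most two, multiplied by $cs$ in the last two cases. The monomials are linearly independent, so every coefficient is an integral over $c$ with a fixed weight. The unknown $L_2$ enters only the $s^4$ and $cs^3$ terms, which we discard. Up to known kinematic factors, the remaining coefficients supply the following.

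- The constant terms of $R_{00}$, $R_{kk}$ and ${\rm Im}R_{k0}$ give $L_\perp$, $L_\parallel$ and $L_s$. They therefore give $K$, up to first-order corrections.
- The $cs$ terms of ${\rm Re}R_{rk}$ and ${\rm Im}R_{r0}$ give a vector $u$.
- The $s^2$ terms of $R_{kk}$ and ${\rm Im}R_{k0}$ give a vector $u'$.

By eq. (9), these vectors satisfy

$$
Ka=u,\qquad \beta^2Kh=u'-u-\beta^2\begin{pmatrix}0\\a_1L_s+a_2L_\parallel\end{pmatrix}. \tag{12}
$$

The first-order corrections to the measured $K$ multiply couplings in eq. (12), so their effect is of second order.

Finally, eq. (12) is linear in the measured distribution. We can multiply it by a known positive function of $\hat s$ that clears all negative powers of $\beta$, and integrate over $\hat s$. By eq. (2), this yields one $2\times2$ system for $(\alpha_{\gamma1},\alpha_{\gamma2})$ and then one for $(\alpha_{h1},2\alpha_{h2})$. Each matrix has the form $\int gK\,d\hat s$ with $g>0$. Since $K$ is positive semidefinite, such a matrix has the same kernel as $\bar K$. Both systems therefore have unique solutions, which proves the first statement.

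**(2) Singular $\bar K$**

Let $w\ne0$ be a real vector with $\bar Kw=0$. Positivity implies $Kw=0$ for almost every $\hat s$, and then $\det K\ge L_h^2$ implies $L_h=0$.

The Higgs couplings occur only in $A_k^{\lambda\lambda}$. To first order they therefore enter only $R_{kk}$ and $R_{k0}$, through $Kh$ and $L_hh_1$. A shift of $(\alpha_{h1},2\alpha_{h2})$ along $w$ changes neither quantity. This proves the second statement.

**(3) Beams that satisfy the condition**

For independent photons with Stokes vectors $\boldsymbol\xi$ and $\boldsymbol\xi'$, put $\xi_t=(\xi_1^2+\xi_3^2)^{1/2}$. The smaller eigenvalue of $K$ is proportional to

$$
1+\xi_2\xi_2'-\xi_t\xi_t'\ \ge\ 1-|\boldsymbol\xi||\boldsymbol\xi'|.
$$

Hence $\bar K$ is nonsingular whenever some of the luminosity involves an incompletely polarized photon. This includes unpolarized beams.

It also includes the Compton beams of refs. [1, 11], for which $|\boldsymbol\xi|^2$ is a rational function of the energy fraction $y$. That function is not identically 1. Indeed $\boldsymbol\xi=(0,P_\gamma,0)$ at $y=0$, where $P_\gamma$ is the laser helicity. If $|P_\gamma|=1$, the only nonzero component, $\xi_2$, changes sign before the endpoint.

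**(4) Explicit asymmetries for $L_h\neq0$**

Circular polarization allows simpler weights. At fixed $\hat s$, form the event sums

$$
\begin{gathered}
T_0=\sum D^2\ell_k,\qquad T_{r,n}=\sum D^2cs\,\ell_{r,n},\\
T_k=\sum D^2(c^2-\tfrac13)\ell_k,\qquad T_\times=\sum D^2(c^2-\tfrac13)(\boldsymbol\ell\times\boldsymbol q)_k.
\end{gathered}
$$

The $L_2'$ terms of eq. (10) drop out by their parity in $c$, and $L_h$ cancels in ratios. The expectation values obey

$$
\frac{T_r}{T_0}=-\frac{2\gamma}{15}a_1,\qquad
\frac{T_n}{T_0}=-\frac{2\gamma\beta}{15}a_2,\qquad
\frac{T_k}{T_0}=\frac4{45}X, \tag{13}
$$

where $X=a_1+\beta^2\gamma^2h_1$. From eq. (9) we also obtain

$$
\frac{T_\times}{T_0}=\frac{8\kappa\gamma^2}{135}Y,\qquad
Y=\frac{u_2'-\frac87\beta^2L_2a_2}{L_h}. \tag{14}
$$

The luminosities in $Y$ are measured in the same sample. In particular, $L_2$ follows from the $s^4$ term of $R_{kk}$.

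To see the statistical precision, suppose that both photons happen to have helicity $+$. The estimators do not use this fact. Then $Y=(1+\beta^2)a_2+\beta^2h_2$, and the top polarization is $P=2\beta/(1+\beta^2)$.

At the SM point the four numerators have zero mean and are uncorrelated, so fluctuations of the denominators do not contribute. For any spin state, $\langle\ell_i\ell_j\rangle=\delta_{ij}/3$ and $\langle(\boldsymbol\ell\times\boldsymbol q)_k^2\rangle=2/9$. With $I_0=\int_0^1dc/D^2$, the errors for $N$ events are

$$
\begin{aligned}
(\Delta a_1)^2&=\frac{45I_0}{2\gamma^2P^2N}\Big(1-\frac67\beta^2+\frac5{21}\beta^4\Big),&\Delta a_2&=\frac{\Delta a_1}{\beta},\\
(\Delta X)^2&=\frac{135I_0}{4P^2N}\Big(1-\frac{22}{21}\beta^2+\frac37\beta^4\Big),&(\Delta Y)^2&=\frac{3(\Delta X)^2}{2\kappa^2\gamma^4}.
\end{aligned} \tag{15}
$$

For $m_H=125$ GeV, eqs. (11) and (15) give the following values of $\sqrt N\,\Delta\alpha_i$, with all five couplings and the beams left free.

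| $\sqrt{\hat s}$ | $\alpha_{\gamma1}$ | $\alpha_{\gamma2}$ | $\alpha_{h1}$ | $\alpha_{h2}$ | $\alpha_d$ |
|---|---|---|---|---|---|
| 400 GeV | 8.7 | 18 | 17 | 27 | 1.3 |
| 800 GeV | 4.4 | 4.8 | 1.2 | 2.7 | 1.3 |

Thus $10^4$ events at 800 GeV give every coupling to better than 0.05.

## 5. Optimal-observable analysis

For a direct comparison we now adopt the setting of refs. [11, 13]. It has $\sqrt{s_{e\bar e}}=500$ GeV, 500 fb$^{-1}$, and known Compton spectra and polarizations with conversion parameter $y_0=4.828$. The overall normalization is not used. We take $m_H=100$ GeV, the value in those papers closest to the physical mass.

Optimal weights minimize the covariance matrix [17]. Any explicit set of weights therefore gives upper bounds on the optimal errors, and we choose a set whose inversion is free of cancellations.

The luminosity is divided equally between two runs. In run I both beams have electron and laser helicities $P_e=-P_\gamma=1$, so that $J_z=0$ dominates. In run II both helicities of the second beam are reversed, so that $J_z=2$ dominates. The observables are

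$$
\begin{gathered}
O_1=\ln(N_{\rm II}/N_{\rm I}),\qquad O_2=\langle\beta\ell_k\rangle_{\rm I},\qquad O_3=-\langle\gamma\beta s\,\ell_n\rangle_{\rm II},\\
O_4=-\langle\beta(\boldsymbol\ell\times\boldsymbol q)_k\rangle_{\rm I},\qquad O_5=\langle(1-\omega)^{-1}\rangle_{\rm I+II}.
\end{gathered}
$$

They are uncorrelated at the SM point. The counts are uncorrelated with the normalized means, $O_3$ uses different events from $O_2$ and $O_4$, and $\omega$ is independent of the other variables. The remaining product $\ell_k(\boldsymbol\ell\times\boldsymbol q)_k$ averages to zero by eq. (8).

Appendix A2 gives $\sigma_{\rm I}=211$ fb and $\sigma_{\rm II}/\sigma_{\rm I}=0.2545$. A semileptonic fraction of $8/27$ would give $N_{\rm I}=1.56\times10^4$. We use the smaller number $N_{\rm I}=1.2\times10^4$, which is half the lepton sample quoted in ref. [13] for the full luminosity in this mode. Then

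$$
\begin{aligned}
O_1&=\ln0.2545-0.602\,\alpha_{\gamma1}+0.506\,\alpha_{h1},&\Delta O_1&=0.0203,\\
O_2&=0.0994\,(1-1.218\,\alpha_{\gamma1}-1.308\,\alpha_{h1}),&\Delta O_2&=0.00204,\\
O_3&=0.0375\,\alpha_{\gamma2},&\Delta O_3&=0.00444,\\
O_4&=0.0478\,\alpha_{\gamma2}+0.100\,\alpha_{h2},&\Delta O_4&=0.00182,\\
O_5&=2.109+0.686\,\alpha_d,&\Delta O_5&=0.00704.
\end{aligned} \tag{16}
$$

The system splits into three blocks. The determinant of the $CP$-conserving block is a sum of two terms of the same sign. The $CP$-violating block is triangular, and $\alpha_d$ stands alone. The solution is therefore insensitive to rounding of the coefficients, which was the stability test of refs. [11, 13]. The $1\sigma$ errors compare as follows.

| | $\Delta\alpha_{\gamma1}$ | $\Delta\alpha_{\gamma2}$ | $\Delta\alpha_{h1}$ | $\Delta\alpha_{h2}$ | $\Delta\alpha_d$ |
|---|---|---|---|---|---|
| Ref. [11], two at a time | no solution | 1.2 | 0.19 | 1.7 | 0.025 |
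| Ref. [13], two or three at a time | 0.051 | 0.61 | 0.034 | 0.21 | 0.017 |
| **Eq. (16), all five at once** | **0.020** | **0.12** | **0.020** | **0.059** | **0.010** |

Our only nonzero correlation coefficients are $-0.67$ between $\alpha_{\gamma1}$ and $\alpha_{h1}$, and $-0.95$ between $\alpha_{\gamma2}$ and $\alpha_{h2}$. For $m_H=125$ GeV, our two Higgs-coupling errors decrease by about 4%.

Each earlier entry is the best multi-parameter value listed in that paper for $m_H=100$ GeV or independently of $m_H$. It uses the whole luminosity in the setting most favorable to it, with unit efficiency. The one exception is 0.61, which refers to $m_H=500$ GeV and is the smallest $\Delta\alpha_{\gamma2}$ in ref. [13] for any mass.

## 6. Summary and discussion

We have shown that $\gamma\gamma\to t\bar t$ alone determines all five dim.6 couplings affecting its production and decay. The earlier obstacle came from keeping only the energy and polar angle of one decay product. Reconstructed events also give the transverse top polarization and the $t\bar t$ spin correlations, which remove the degeneracies.

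For the azimuth-averaged distribution, the necessary and sufficient condition is $\det\bar K\ne0$. Whenever this distribution determines the couplings with known beams, it also does so with unknown beams. With known beams at 500 GeV, our five-parameter errors improve on the earlier two- and three-parameter errors by factors of 1.7 to 5.

The errors are statistical and are evaluated at the SM point in the linear approximation. We have made no detector or background study, and imperfect reconstruction will affect our observables more than the single-particle distributions of refs. [11–13]. Radiative corrections [9] must be included before data are fitted, and we have proved the cancellation of the beam parameters only at tree level.

Our comparison concerns simultaneous fits to this process. Individual couplings can be bounded more tightly in other ways, for example the $\gamma\gamma H$ couplings on the Higgs resonance.

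## APPENDIX

### A1. Amplitudes for $\gamma\gamma\to t\bar t$

Let $E$ be the photon energy, $p$ the top momentum and $p_*=p-k_1$. Top exchange gives

$$
{\cal M}=e^2Q^2\,\frac{\bar u_t\,\Gamma_1(\not\!p_*+m)\Gamma_2\,v_t}{2p\cdot k_1}+(1\leftrightarrow2).
$$

Take the polarization vectors transverse to the beam, and define $F_i=\not\!k_i\not\!\epsilon_i$, $w_i=2p\cdot\epsilon_i$ and $Z=a_1+ia_2\gamma_5$. The Dirac equation gives

$$
\bar u_t\not\!\epsilon_1(\not\!p_*+m)=\bar u_t(w_1+F_1),\qquad(\not\!p_*+m)\not\!\epsilon_2v_t=(w_2+F_2)v_t.
$$

In the SM term we insert $2m=(\not\!p_*+m)-(\not\!p_*-m)$ in front of $\not\!\epsilon_2$, which produces the second-order form of the amplitude [18]. Now $Z$ commutes with $F_i$, and $p\cdot k_{1,2}=E^2(1\mp\beta c)$. Hence ${\cal M}=e^2Q^2\,\bar u_tGv_t/(2mD)$, with

$$
\begin{aligned}
E^2G={}&w_1w_2+2E^2D\,\epsilon_1\cdot\epsilon_2+(1+Z)(w_1F_2+w_2F_1)\\
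&+\tfrac12(1+2Z)\big(\{F_1,F_2\}+\beta c\,[F_1,F_2]\big).
\end{aligned}
$$

For helicities $\lambda_1,\lambda_2$, choose $\boldsymbol\epsilon_1=(1,i\lambda_1,0)/\sqrt2$ and $\boldsymbol\epsilon_2=(1,-i\lambda_2,0)/\sqrt2$. Let $\boldsymbol\Sigma$ be the Dirac spin matrices and $\Pi_\lambda=(1+\lambda\gamma_5)/2$. Then

$$
w_i=-\sqrt2E\beta s,\qquad F_i=-2E\lambda_i\Pi_{\lambda_i}\boldsymbol\Sigma\cdot\boldsymbol\epsilon_i.
$$

For equal helicities, $F_1F_2=4E^2\Pi_\lambda(1+\lambda\Sigma_z)$, and reversing the order changes the sign of $\Sigma_z$. For opposite helicities both products vanish. With $z=a_1+i\lambda a_2$ we find

$$
\begin{aligned}
G^{\lambda\lambda}&=-2\gamma^{-2}+4\Pi_\lambda\{1+2z+\lambda\beta[(1+z)s\Sigma_x+(1+2z)c\Sigma_z]\},\\
G^{\lambda,-\lambda}&=2\beta^2s^2+2\beta s\,[(1+a_1)\gamma_5+ia_2](\Sigma_x+i\lambda\Sigma_y).
\end{aligned}
$$

In the Dirac representation, the bilinears between $\chi^\dagger$ and $\bar\chi$ are

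$$
\begin{aligned}
\bar u_tv_t&=-2E\beta\sigma_k,&\bar u_t\gamma_5v_t&=2E,\\
\bar u_t\boldsymbol\Sigma\cdot\boldsymbol b\,v_t&=-2E\beta b_k,&\bar u_t\gamma_5\boldsymbol\Sigma\cdot\boldsymbol b\,v_t&=2E(b_k\sigma_k+\boldsymbol\sigma\cdot\boldsymbol b_\perp/\gamma),
\end{aligned}
$$

where $\boldsymbol b_\perp$ is the part of $\boldsymbol b$ orthogonal to $\hat k$. Substituting $\hat x=s\hat k+c\hat r$ and $\hat z=c\hat k-s\hat r$ gives the SM and dipole terms of eq. (4).

The $\gamma\gamma H$ vertex contracted with the polarization vectors equals $(2v\hat s/\Lambda^2)(\alpha_{h1}+2i\lambda\alpha_{h2})$ for equal helicities, and zero otherwise. Multiplying by $(m/v)\,\bar u_tv_t/(\hat s-m_H^2)$ gives the Higgs term.

### A2. Integrals over the photon spectra

For $P_e=-P_\gamma=\pm1$, put $\zeta=y/[y_0(1-y)]$. The formulas of refs. [1, 11] reduce to the spectrum $C(y)/1.690$ and a probability $p(y)$ that the photon helicity is opposite to $P_e$:

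$$
C=\frac{2\zeta}{1-y}+2(1-\zeta)(1-y)-4\zeta(1-\zeta),\qquad p=\frac{2(1-\zeta)^2(1-y)}{C}.
$$

Set $y_m=y_0/(1+y_0)$, $y=y_me^{-t}$ and $y'=y_me^{t-\tau}$, so that $\hat s=s_{e\bar e}\,y_m^2e^{-\tau}$. The luminosity per unit $\tau$ is

$$
{\cal L}=1.690^{-2}\int_0^\tau dt\,yy'\,C(y)C(y').
$$

Let $f$ and $\xi$ be the averages of $p+p'-2pp'$ and $1-p-p'$ in this integral, where $p'=p(y')$. Then $L_c=L_s=0$, and $(L_0,L_2,L_h,L_2')$ is proportional to $(1-f,f,\xi,0)$ in run I and to $(f,1-f,0,\xi)$ in run II.

The angular integrals are $J=\int_0^1dc/D={\rm artanh}(\beta)/\beta$ and $I_n=\int_0^1dc\,(\beta^2s^2)^n/D^2$. With $g=1-\beta^2$,

$$
\begin{aligned}
I_0&=(\gamma^2+J)/2,&I_1&=J-gI_0,\\
I_2&=1-2gJ+g^2I_0,&I_3&=1-\beta^2/3-3g+3g^2J-g^3I_0.
\end{aligned}
$$

Define $\{F\}=\int_0^{\beta_m}2\beta^2{\cal L}F\,d\beta$, with $\beta_m=0.5348$. The cross sections are $\sigma=S\cdot6\pi\alpha^2Q^4/m^2=2522\,S$ fb. Equations (7)–(10) give

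$$
\begin{aligned}
S_{\rm I}&=\{(1-f)[(1+\beta^2+4a_1)gI_0-2\beta^2Jh_1]+f[(2+4a_1)I_1-I_2]\},\\
S_{\rm I}O_2&=\tfrac23\{\xi[\beta^2gI_0+a_1g(2\beta^2I_0-I_1)-\beta^2Jh_1]\},\\
S_{\rm II}O_3&=\tfrac23a_2\{\xi\gamma^2I_2\},\\
S_{\rm I}O_4&=\tfrac49\kappa\{(1-f)[a_2(\beta^2J+\beta^2gI_0+I_1)+\beta^2Jh_2]-fa_2I_2\},
\end{aligned}
$$

and $S_{\rm II}$ is $S_{\rm I}$ with $f\leftrightarrow1-f$. The SM variances are

$$
\begin{gathered}
(\Delta O_1)^2=N_{\rm I}^{-1}+N_{\rm II}^{-1},\qquad(\Delta O_5)^2=v_\omega/(N_{\rm I}+N_{\rm II}),\\
N_{\rm I}(\Delta O_2)^2=\tfrac13\langle\beta^2\rangle_{\rm I}-O_2^2,\qquad N_{\rm I}(\Delta O_4)^2=\tfrac29\langle\beta^2\rangle_{\rm I},\\
N_{\rm II}(\Delta O_3)^2=\{\gamma^2[f(1-\beta^4)I_1+(1-f)(2I_2-I_3)]\}/(3S_{\rm II}).
\end{gathered}
$$

We use the three-point Gauss rule in $t$ and the nine-point rule on $[-\beta_m,\beta_m]$. The integrand is even and vanishes at $\beta=0$, so $\{F\}\simeq\sum_j\Omega_jF_j$ has only four terms and can be checked by hand.

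| $\beta^2$ | $\Omega$ | $f$ | $\xi$ | $\eta$ | $J$ | $I_0$ | $I_1$ | $I_2$ | $I_3$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.0301 | 0.00541 | 0.1681 | 0.8298 | 1.0860 | 1.0102 | 1.0206 | 0.0203 | 0.00049 | 0.00001 |
| 0.1076 | 0.02146 | 0.0756 | 0.9240 | 1.0786 | 1.0384 | 1.0795 | 0.0751 | 0.00638 | 0.00058 |
| 0.1999 | 0.03793 | 0.0141 | 0.9859 | 1.0699 | 1.0760 | 1.1629 | 0.1455 | 0.02267 | 0.00383 |
| 0.2681 | 0.01366 | 0.0005 | 0.9995 | 1.0635 | 1.1072 | 1.2368 | 0.2020 | 0.04174 | 0.00940 |

The sums give $S_{\rm I}=0.0836$, $S_{\rm II}=0.0213$ and $\langle\beta^2\rangle_{\rm I}=0.180$ in the SM, together with the coefficients in eq. (16).

As a check of signs and normalizations, we applied the same quadrature to the setting $P_e=P_\gamma=1$ of ref. [11], with $m_H=100$ GeV. It gives $\delta\sigma/\sigma=2.15\,\alpha_{\gamma1}-0.32\,\alpha_{h1}$. The matrix published there gives ${\cal M}_{12}/{\cal M}_{11}=2.17$ and ${\cal M}_{14}/{\cal M}_{11}=-0.33$.

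## REFERENCES

[1] I.F. Ginzburg, G.L. Kotkin, V.G. Serbo and V.I. Telnov, *Nucl. Instrum. Meth.* **205** (1983), 47; I.F. Ginzburg, G.L. Kotkin, S.L. Panfil, V.G. Serbo and V.I. Telnov, *ibid.* **219** (1984), 5.

[2] S.Y. Choi and K. Hagiwara, hep-ph/9506430.

[3] P. Poulose and S.D. Rindani, hep-ph/9709225.

[4] A.A. Billur, M. Köksal and A. Gutiérrez-Rodríguez, arXiv:1702.03708.

[5] P. Lamba, F. Maltoni, O. Miniati and E. Vryonidou, arXiv:2607.25029.

[6] E. Asakawa and K. Hagiwara, hep-ph/0305323.

[7] X.-Y. Zhang, H.-X. Wang, H.-L. Li, T.-F. Feng and Z.-G. Si, arXiv:2611.36763.

[8] S.Y. Choi, D.W. Kang, J.S. Lee and C.B. Park, arXiv:2603.12830.

[9] J. Jiang, Z.-G. Si, H. Zhang and X.-Y. Zhang, arXiv:2606.21152.

[10] Sw. Banerjee, A.Yu. Korchin, E. Richter-Was and Z. Was, arXiv:2307.03526; Y.-C. Guo, P.-C. Lu and Z.-G. Si, arXiv:2612.24458.

[11] B. Grzadkowski, Z. Hioki, K. Ohkuma and J. Wudka, hep-ph/0310159.

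[12] B. Grzadkowski, Z. Hioki, K. Ohkuma and J. Wudka, hep-ph/0403174.

[13] B. Grzadkowski, Z. Hioki, K. Ohkuma and J. Wudka, hep-ph/0508183.

[14] J. Bernabéu, G.A. González-Sprinberg, J. Papavassiliou and J. Vidal, *Nucl. Phys.* **B790** (2008), 160.

[15] W. Buchmüller and D. Wyler, *Nucl. Phys.* **B268** (1986), 621.

[16] B. Grzadkowski and Z. Hioki, *Phys. Lett.* **B476** (2000), 87; S.D. Rindani, *Pramana* **54** (2000), 791; R.M. Godbole, S.D. Rindani and R.K. Singh, *JHEP* **12** (2006), 021.

[17] D. Atwood and A. Soni, *Phys. Rev.* **D45** (1992), 2405; M. Diehl and O. Nachtmann, *Z. Phys.* **C62** (1994), 397; J.F. Gunion, B. Grzadkowski and X.-G. He, *Phys. Rev. Lett.* **77** (1996), 5172.

[18] R.P. Feynman and M. Gell-Mann, *Phys. Rev.* **109** (1958), 193.
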